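\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\uh}{\underline{h}_0}
\newcommand{\Ol}{\Omega_{\log}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\im}{Im}

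\begin{document}

\title{$\A^1$-equivalence of zero cycles in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a log Mumford theorem in every dimension, with the optimal growth rate. We show that the log Bloch conjecture in all dimensions is equivalent to Bloch's conjecture for correspondences between projective varieties. Using the recently announced proof of Bloch's conjecture for surfaces, we prove the log Bloch conjecture for every threefold whose compactification satisfies Bloch's conjecture, and in particular for all threefolds of log Kodaira dimension $-\infty$.
\end{abstract}
\maketitle

\section{Introduction}

Let $U$ be the interior of a log smooth projective complex pair $(X,D)$. Suslin's homology $h_0(U)$ is the group of zero cycles on $U$ modulo $\A^1$-equivalence, that is, modulo the cycles $\Gamma(0)-\Gamma(1)$ for finite correspondences $\Gamma$ from $\A^1$ to $U$. For $D=0$ it is $\CH_0(X)$. Its degree zero part $h_0(U)^0$ maps onto the semiabelian variety $\Alb(U)$. The kernel $T(U)$ is torsion free by a theorem of Spie{\ss} and Szamuely \cite[Theorem 1.1]{SS}. The size of $T(U)$ should be governed by the spaces of log forms
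$$\Ol^q(U):=H^0(X,\Omega^q_X(\log D)).$$
One direction is due to Mumford for projective surfaces and to Zhu for open ones.

\begin{thm}[{\cite{Mumford}, \cite[Theorem 1.7]{Zhu}}]
If $\dim U=2$ and $\Ol^2(U)\neq0$, then $h_0(U)^0$ is infinite-dimensional.
\end{thm}

We state the expected converse in arbitrary dimension.

\begin{conj}[Log Bloch conjecture]
If $\Ol^q(U)=0$ for all $q\geq2$, then $T(U)=0$.
\end{conj}

For projective surfaces this is Bloch's conjecture \cite{Bloch}. Bloch, Kas and Lieberman \cite{BKL} settled the surfaces that are not of general type, and a recent preprint treats the rest.

\begin{thm}[{\cite[Corollary 1.2]{OAI}}]\label{thm:surfaces}
If $S$ is a smooth projective surface with $p_g(S)=0$, then $T(S)=0$.
\end{thm}

Zhu formulated the conjecture for open surfaces and proved it when $\kappa(U)=-\infty$ \cite[Theorem 1.9]{Zhu}. Yin and Zhu then reduced all open surfaces to projective ones.

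\begin{thm}[{\cite[Theorem 1.5]{YZ}}]\label{thm:YZ}
If $\dim U=2$ and $\Ol^2(U)=0$, then $T(U)=0$ if and only if $T(X)=0$.
\end{thm}

We extend both directions beyond surfaces. Let $\sigma_d$ send $(A,B)\in\Sym^dU\times\Sym^dU$ to the class of $A-B$ in $h_0(U)^0$. Its fibers are countable unions of constructible sets. As in \cite{Zhu}, $\dim\im(\sigma_d)$ denotes the codimension of the fiber through a very general point, and infinite-dimensionality means that this number tends to infinity with $d$.

\begin{thm}[Log Mumford theorem]\label{thm:mumford}
If $\Ol^q(U)\neq0$ for some $q\geq2$, then
$$\dim\im(\sigma_d)\geq 2qd\qquad\text{for all }d\geq1.$$
Equality holds for $U=\Gm^q\times\A^{n-q}$.
\end{thm}

Thus for a surface with a nonzero log $2$-form, the very general fiber of $\sigma_d$ is countable. For projective varieties, such bounds go back to Roitman \cite{Roitman}.

In the converse direction, call $X$ and the components of the intersections of components of $D$ the \emph{strata} of $(X,D)$. The following theorem holds in every dimension, and for surfaces it gives the hard direction of Theorem \ref{thm:YZ}.

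\begin{thm}\label{thm:strata}
If $T(S)=0$ for every stratum $S$ of $(X,D)$, then the log Bloch conjecture holds for $U$.
\end{thm}

For threefolds, no hypothesis on the boundary is needed.

\begin{thm}\label{thm:threefold}
If $\dim U=3$ and $\Ol^2(U)=\Ol^3(U)=0$, then $T(U)=0$ if and only if $T(X)=0$. The log Bloch conjecture holds for all threefolds with $\kappa(X)=-\infty$, hence for all threefolds with $\kappa(U)=-\infty$.
\end{thm}

This is our only result that depends on the preprint \cite{OAI}. We apply Theorem \ref{thm:surfaces} to the components of $D$ and to the base of the maximal rationally connected fibration of $X$. If none of them is a surface of general type, then \cite{BKL} suffices. Some such input is necessary: by Proposition \ref{prop:top}, the case of rational threefolds implies Theorem \ref{thm:surfaces}.

In arbitrary dimension, we determine exactly which statement about projective varieties is needed.

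\begin{definition}
A \emph{family} of zero cycles on $U$ is a finite correspondence $\Gamma$, with rational coefficients, from a smooth quasiprojective scheme $V$ to $U$. The base $V$ may have several components, of any dimensions. The \emph{members} of $\Gamma$ are the cycles $\Gamma(v)$ for $v\in V(\C)$.
\end{definition}

\begin{conj}[$\B(U)$]
Let $\Gamma$ be a family on $U$ such that $\Gamma^*:\Ol^q(U)\to\Ol^q(V)$ is injective for every $q\geq0$. Then the members of $\Gamma$ span $h_0(U)_\Q$.
\end{conj}

For projective $U$ we may compactify $V$. Then $\B(U)$ says that a correspondence which is injective on holomorphic forms is surjective on $\CH_0\otimes\Q$. This is a form of the generalized Bloch conjecture for correspondences; compare \cite[Chapter 11]{Voisin}.

\begin{thm}\label{thm:equiv}
The following statements are equivalent.
\begin{enumerate}
\item $\B(X)$ holds for all smooth projective varieties $X$.
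\item The log Bloch conjecture holds in all dimensions.
\item $h_0(U)=\Z$ for every smooth rational variety $U$ with $\kappa(U)=-\infty$ and $\Ol^q(U)=0$ for all $q>0$.
\item $\B(U)$ holds for all smooth quasiprojective varieties $U$.
\end{enumerate}
\end{thm}

Propositions \ref{prop:strata} and \ref{prop:converse} give these implications with bounds on the dimensions. We do not prove the four statements themselves. By Proposition \ref{prop:top}, extending Theorem \ref{thm:threefold} to rational fourfolds would already show that $\CH_0\otimes\Q$ is supported on a surface for every projective threefold with $p_g=0$, which to our knowledge is open.

Yin and Zhu use $1$-motives and a conservativity theorem. We use Rost's cycle modules \cite{Rost}, whose relation with Suslin homology is due to D\'eglise \cite{Deg11} and Kahn \cite{Kahn}. To pass from the strata to $U$, we apply the Bloch--Srinivas decomposition of the diagonal \cite{BS} to one codimension after another. This is close in spirit to the Chow-weight homology of Bondarko and Sosnilo \cite{BoS}. For $(3)\Rightarrow(4)$, we turn relations between zero cycles into residue conditions on a rational variety. There we work modulo everything of smaller dimension, an idea found in \cite{Bloch,Beilinson,ABV}.

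\begin{notation}
Varieties are irreducible and quasiprojective over $\C$. A pair $(X,D)$ is \emph{log smooth} if $X$ is smooth and $D$ has simple normal crossings, and $\kappa(U)$ is the Iitaka dimension of $K_X+D$. A \emph{function field} is a finitely generated extension of $\C$, and $\trdeg$ is taken over $\C$. All valuations are divisorial, and $k(v)$ is the residue field of $v$. We identify a prime divisor on a normal variety with its valuation.
\end{notation}

\section{Unramified classes and log differentials}

\subsection{Sheaves and cycle modules}
A \emph{sheaf} will mean a homotopy invariant Nisnevich sheaf of $\Q$-vector spaces with transfers on smooth complex schemes. We use the following results of Voevodsky \cite[Lectures 11 and 13]{MVW}. Sheaves form an abelian category. For a smooth variety $V$ with function field $K$, the generic stalk $F\mapsto F(K)$ is exact, and $F(V)\to F(K)$ is injective. There is a sheaf $\uh(U)$ with
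$$\Hom(\uh(U),F)=F(U),\qquad \uh(U)(K)=h_0(U_K)_\Q.$$
The subsheaf \emph{generated} by $\beta\in F(U)$ is the image of the corresponding morphism. It does not change when we shrink $U$.

\begin{lemma}\label{lem:span}
Let $\Gamma$ be a family on $U$ with base $V$.
\begin{enumerate}
\item If all members of $\Gamma$ vanish in $h_0(U)_\Q$, then $\Gamma^*:F(U)\to F(V)$ is zero for every sheaf $F$.
\item The members span $h_0(U)_\Q$ if and only if $\uh(V)\to\uh(U)$ is surjective, if and only if $\Gamma^*:F(U)\to F(V)$ is injective for every sheaf $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The data are defined over a countable algebraically closed field $k\subset\C$. For any function field $K$ there is a $k$-isomorphism $\overline K\cong\C$. So if the members of $\Gamma$ vanish, or span, the same is true over $\overline K$. We descend to $K$ by taking norms. In the first case the generic members of $\Gamma$ vanish, so $\uh(V)\to\uh(U)$ is zero. In the second case this morphism is surjective on all function fields, so it is surjective. The other implications are formal.
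\end{proof}

A \emph{cycle module} $M$ \cite[\S\S1--2]{Rost}, always with rational coefficients, assigns a graded vector space $M_*(K)$ to each function field. It has four operations: restriction $\alpha\mapsto\alpha_L$, norms $N_{L/K}$ for finite extensions, multiplication by symbols $\sigma=\{f_1,\dots,f_j\}$ of Milnor $K$-theory, and residues $\partial_v:M_q(K)\to M_{q-1}(k(v))$. We call $\alpha$ \emph{unramified} at $v$ if $\partial_v\alpha=0$. Besides the projection and base change formulas for norms, we use the following properties from \cite{Rost}.

\begin{itemize}
\item[(M1)] $\partial_vN_{L/K}=\sum_{w|v}N_{k(w)/k(v)}\partial_w$.
\item[(M2)] Let $\alpha\in M_*(K)$ and let $w$ be a valuation of $L\supset K$. If $w$ is trivial on $K$, then $\partial_w(\sigma\alpha_L)=\partial_w(\sigma)\alpha_{k(w)}$. If $w|_K=ev$ with $e>0$ and $\sigma$ is a symbol of $w$-units, then $\partial_w(\sigma\alpha_L)=\pm e\,\overline\sigma\,(\partial_v\alpha)_{k(w)}$.
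\item[(M3)] On a smooth scheme $Y$, the residues make the sums $\bigoplus_y M_*(\C(y))$ over points of codimension $p$ into a complex, with cohomology $A^p(Y,M)$. Thus $A^0(Y,M)$ consists of the classes unramified at all prime divisors of $Y$. These groups have pullbacks, proper pushforwards and an action of Chow groups, with the usual compatibilities.
\item[(M4)] A class over $K(t)$ that is unramified on $\A^1_K$ comes from $K$. For any class over $K(t)$, the norms to $K$ of its residues on $\PP^1_K$ add up to zero.
\end{itemize}

By D\'eglise \cite{Deg06,Deg11}, each $A^0(-,M_q)$ is a sheaf, and every sheaf has this form, with $q$ prescribed at will. An irreducible finite correspondence $C\subset V\times U$ acts, at the generic point of $V$, by pullback to $\C(C)$ followed by the norm.

The generic stalks of singular cohomology with complex coefficients form a cycle module \cite{Deg08}. By \cite[\S3.2]{Deligne}, $\Ol^q(U)$ is the $q$-th step of the Hodge filtration on $H^q(U,\C)$. These subspaces are stable under the four operations, which act by pullback, trace, product with $d\log f$ and Poincar\'e residue. Hence
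$$\Ol^q(K)=\varinjlim_{\C(U)=K}\Ol^q(U)$$
is a cycle module. A log form with zero residue along a divisor has no pole there, so $A^0(U,\Ol^q)=\Ol^q(U)$. In particular $\Ol^q$ is a sheaf.

We say that a sheaf $F$ \emph{has no forms} if $\Hom(F,\Ol^q)=0$ for all $q\geq0$. This property passes to quotients. In the next lemma $U$ may be disconnected.

\begin{lemma}\label{lem:noforms}\
\begin{enumerate}
\item If $F$ has no forms and is generated by $\beta\in F(U)$, there is a family $\Gamma$ on $U$ such that $\Gamma^*\beta=0$ and $\Gamma^*$ is injective on every $\Ol^q(U)$.
\item $\B(U)$ holds if and only if every quotient of $\uh(U)$ that has no forms is zero.
\item $\B(U_1)$ and $\B(U_2)$ imply $\B(U_1\sqcup U_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A nonzero log form $\omega$ defines a morphism $\uh(U)\to\Ol^q$ that does not factor through $F$. So it is nonzero on some element of the kernel of $\uh(U)\to F$ over a function field. This element spreads out to a family that kills $\beta$ but not $\omega$. The log forms on $U$ form a finite-dimensional space, so a finite disjoint union of such families will do.

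(2) If $\B(U)$ holds, then (1) and Lemma \ref{lem:span} give $\beta=0$. Conversely, if $\Gamma^*$ is injective on log forms, then the cokernel of $\uh(V)\to\uh(U)$ has no forms.

(3) Let $F$ be a quotient of $\uh(U_1)\oplus\uh(U_2)$ with no forms. By $\B(U_2)$ the cokernel of $\uh(U_1)\to F$ is zero. Then $F=0$ by $\B(U_1)$.
\end{proof}

\subsection{Classes of top degree}

\begin{definition}
A cycle module $M$ is \emph{thin} if $M_q(K)=0$ whenever $q>\trdeg K$. A \emph{top class} over $K$ is an element $\alpha\in M_m(K)$, where $M$ is thin and $m=\trdeg K$. For such a class we put
$$P(\alpha)=\{\omega\in\Ol^m(K):\ \partial_v\omega=0\text{ for every valuation $v$ with }\partial_v\alpha=0\}.$$
\end{definition}

The module $\Ol$ is thin. By (M4), a top class $\xi$ over $K(t)$ that is unramified on $\A^1_K-\{0\}$ satisfies
\begin{equation}\label{eq:Gm}
\xi=\{t\}\,\partial_0\xi,
\end{equation}
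since the difference comes from $K$ and has degree greater than $\trdeg K$. In particular $\xi=0$ if it is unramified on $\A^1_K$.

\begin{lemma}\label{lem:thin}
Let $U$ be a smooth variety of dimension $n$, and let $F$ be a sheaf generated by a section over $U$. Suppose that $F$ is not generated by finitely many sections over varieties of dimension less than $n$. Then $F$ has a nonzero quotient $A^0(-,M_n)$ with $M$ thin.
\end{lemma}

\begin{proof}
Let $F'\subset F$ be generated by all sections over varieties of dimension less than $n$. If $F'=F$, then finitely many of these generate a subsheaf containing the given section at the generic point of $U$, and so they generate $F$. Hence $F/F'\neq0$. Write $F/F'=A^0(-,M_n)$ for a cycle module $M$. Then $M_n(K)=0$ for $\trdeg K<n$.

Call $x\in M_q(K)$ \emph{excessive} if $q>\trdeg K$. If moreover $q\leq n$, then $\{t_1,\dots,t_{n-q}\}x$ vanishes over $K(t_1,\dots,t_{n-q})$, and taking residues gives $x=0$. Let $M'(E)$ be spanned by the elements $N_{L/E}(\sigma x_L)$, where $L/E$ is finite, $\sigma$ is a symbol over $L$, and $x$ is excessive over a subfield $K\subset L$. We have just seen that $M'_q=0$ for $q\leq n$.

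The projection and base change formulas show that $M'$ is stable under restrictions, norms and symbols. For residues, by (M1) it is enough to consider $\partial_w(\sigma x_L)$. If $w$ is trivial on $K$, this lies in $M'$ by (M2). Otherwise $w|_K=ev$ for a divisorial valuation $v$. If $\pi$ is a uniformizer of $v$, then $L^*\otimes\Q$ is spanned by $\pi$ and the $w$-units. Since $\{\pi\}x$ is excessive, we may assume that $\sigma$ is a symbol of units. Since $\partial_vx$ is excessive, (M2) applies again. Thus $M/M'$ is a thin cycle module that agrees with $M$ in degrees at most $n$.
\end{proof}

The next two lemmas show that top classes behave like log forms of top degree.

\begin{lemma}\label{lem:center}
Let $(Y,\Delta)$ be log smooth, and let $\alpha$ be a top class over $\C(Y)$ that is unramified on $Y-\Delta$. If $v$ has a center on $Y$ which is not a stratum, then $\partial_v\alpha=0$.
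\end{lemma}

\begin{proof}
Blowing up the center $Z$ repeatedly makes it a divisor \cite[Lemma 2.45]{KM}, and we induct on the number of steps. If $Z$ is a divisor there is nothing to prove. Otherwise, after shrinking $Y$, we may assume that $Z$ is smooth of codimension $c\geq2$ and lies in all $j$ components of $\Delta$. As $Z$ is not a stratum, $j<c$.

Blow up $Z$. Let $G$ be the exceptional divisor and $\Delta'$ the strict transform of $\Delta$. Then $\Delta'+G$ has simple normal crossings, and $\Delta'$ cuts $j$ independent hyperplanes on the generic fiber $\PP^{c-1}$ of $G\to Z$. By (M3), $\partial_G\alpha$ is unramified on their complement, which contains $\Gm^{c-2}\times\A^1$. So $\partial_G\alpha=0$ by \eqref{eq:Gm}, and $\alpha$ is unramified outside $\Delta'$. The new center lies in $G$, so it is not a stratum of $\Delta'$.
\end{proof}

\begin{lemma}\label{lem:residue}
If $\omega\in P(\alpha)$, then $\partial_v\omega\in P(\partial_v\alpha)$ for every valuation $v$.
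\end{lemma}

\begin{proof}
Let $w$ be a valuation of $k(v)$. Choose a log smooth model $(Y,\Delta)$ such that $\alpha$ and $\omega$ are unramified outside $\Delta$, $v$ is a component $E$ of $\Delta$, and $w$ is a prime divisor $S\subset E$. This is possible because every blowup of $E$ is induced by a blowup of $Y$. After shrinking $Y$ and enlarging $\Delta$, we have $\Delta=E+E'$ and $S=E\cap E'$.

The exceptional divisor $G$ of the blowup of $S$ has function field $\C(S)(u)$, and it meets the strict transforms of $E$ and $E'$ at $u=0$ and $u=\infty$. Let $\xi$ be $\alpha$ or $\omega$. By (M3), $\partial_G\xi$ is unramified at the other points of $\PP^1_{\C(S)}$ and has residue $-\partial_w\partial_v\xi$ at $u=0$. So \eqref{eq:Gm} gives
$$\partial_G\xi=-\{u\}\,\partial_w\partial_v\xi.$$
If $\partial_w\partial_v\alpha=0$, we obtain in turn $\partial_G\alpha=0$, $\partial_G\omega=0$ and $\partial_w\partial_v\omega=0$.
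\end{proof}

\section{Log Mumford's theorem}

The \emph{kernel} of an alternating form is the space of vectors whose contraction with it is zero, and its \emph{rank} is the codimension of the kernel. A nonzero $q$-form has rank at least $q$.

\begin{proof}[Proof of Theorem \ref{thm:mumford}]
Let $\omega\in\Ol^q(U)$ be nonzero, with maximal rank $\rho\geq q$. We may replace $\Sym^dU\times\Sym^dU$ by its finite cover $Y=U^{2d}$. On $Y$ consider the form
$$\eta=\sum_{i\leq d}\mathrm{pr}_i^*\omega-\sum_{i>d}\mathrm{pr}_i^*\omega.$$
Since $q\geq2$, the kernel of $\eta$ is the direct sum of the kernels of $\omega$ on the factors. So $\eta$ has rank at most $2d\rho$ everywhere, with equality on a dense open set.

By \cite[Lemma 3.4]{Zhu}, the pairs of points with the same image under $\sigma_d$ form a countable union of constructible subsets of $Y\times Y$, hence of smooth locally closed subvarieties $W$. Only those $W$ for which the first projection $p_1:W\to Y$ is dominant contribute to a very general fiber. Fix such a $W$. Lemma \ref{lem:span}(1), applied to the difference of the two tautological cycles, gives $p_1^*\eta=p_2^*\eta$ on $W$.

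At a general point $w\in W$ the kernel of this form has codimension $2d\rho$ and contains $\ker dp_1$. It also contains $dp_2^{-1}(\ker\eta_{p_2(w)})$, which has codimension at most $2d\rho$. So this last inclusion is an equality, and $\eta$ has rank $2d\rho$ at $p_2(w)$. Therefore $dp_2$ embeds $\ker dp_1$ into $\ker\eta_{p_2(w)}$. The general fiber of $p_1$ thus has dimension at most $\dim Y-2d\rho$, and
$$\dim\im(\sigma_d)\geq2d\rho\geq2dq.$$
For $U=\Gm^q\times\A^{n-q}$, the map $\sigma_d$ factors through $(\Gm^q)^{2d}$, which gives equality.
\end{proof}

\section{The log Bloch conjecture}

\subsection{From the strata to the interior}

\begin{lemma}\label{lem:curve}
Let $U$ be a smooth variety.
\begin{enumerate}
\item If $U'\subset U$ is dense and open, then $T(U')\to T(U)$ is surjective.
\item If $i:C\to U$ is a morphism from a finite disjoint union of smooth curves, and $i_*:h_0(C)_\Q\to h_0(U)_\Q$ is surjective, then $T(U)=0$.
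\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $T$ vanishes for curves, by the theory of generalized Jacobians \cite[Chapter V]{Serre}.

(1) The map $H_1(U',\Z)\to H_1(U,\Z)$ is surjective, and its kernel is generated by small loops around the divisors in $U-U'$. So $G=\ker(\Alb(U')\to\Alb(U))$ is semiabelian, and these loops span $H_1(G,\Q)$. A general curve section $C_1$ of $U$ meets all these divisors transversally. Hence the kernel of $h_0(C_1\cap U')^0\to h_0(C_1)^0$ maps onto $G$. Now any $z\in T(U)$ lifts to $h_0(U')^0$ by \cite[Lemma 4.2]{Zhu}. The Albanese image of the lift lies in $G$, so we can correct the lift by an element of that kernel to make it lie in $T(U')$.

(2) By Lemma \ref{lem:span}, the class of the generic point of $U$ lifts to $\uh(C)(\C(U))$. So there is a family $\Theta$ on $C$, with base a dense open set $U'\subset U$, such that $i_*\Theta_*$ is the natural map $h_0(U')_\Q\to h_0(U)_\Q$. Finite correspondences preserve Albanese kernels, so $\Theta_*$ kills $T(U')_\Q$. By (1), $T(U)$ is torsion, and hence zero.
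\end{proof}

\begin{proposition}\label{prop:strata}
Let $(X,D)$ be a log smooth projective pair of dimension $n$ such that $\B(S)$ holds for every stratum $S$. Let $0\leq r\leq n$, and assume that $\Ol^q(U)=0$ for all $q>r$. If $\Lambda\subset X$ is a general linear section of dimension $r$, then
$$h_0(U\cap\Lambda)_\Q\to h_0(U)_\Q$$
is surjective. In particular, the log Bloch conjecture holds for $U$.
\end{proposition}

We fix some notation for the proof. Let $D_1,D_2,\dots$ be the components of $D$, and put
$$D_I=\bigcap_{i\in I}D_i,\qquad D^{(j)}=\bigsqcup_{|I|=j}D_I,$$
with $D^{(0)}=X$ and $D^{(-1)}=\emptyset$. Let $\gamma_j$ be the correspondence from $D^{(j)}$ to $D^{(j-1)}$ given, for $I=\{i_1<\dots<i_j\}$, by the sum of the inclusions $D_I\to D_{I-\{i_s\}}$ with signs $(-1)^{j-s}$. Then $\gamma_{j-1}\circ\gamma_j=0$. Let $\iota_j$ be the inclusion of $\Lambda^{(j)}=D^{(j)}\cap\Lambda$ into $D^{(j)}$. The scheme $\Lambda^{(j)}$ is smooth of dimension $r-j$, and it is empty if $j>r$.

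\begin{lemma}\label{lem:hodge}
For $q>r-j$, the Gysin map
$$\gamma_{j*}:H^{q,0}(D^{(j)})\to H^{q+1,1}(D^{(j-1)})$$
is injective.
\end{lemma}

\begin{proof}
By \cite[\S3.2]{Deligne}, $\mathrm{Gr}^W_{q+2j}H^{q+j}(U)$ is the middle cohomology of the Gysin complex
$$H^{q-2}(D^{(j+1)})(-j-1)\to H^q(D^{(j)})(-j)\to H^{q+2}(D^{(j-1)})(-j+1).$$
The first term has no part of type $(q+j,j)$. So the kernel in question is the part of this type in $\mathrm{Gr}^W_{q+2j}H^{q+j}(U)$. That part is a subquotient of $\Ol^{q+j}(U)=0$.
\end{proof}

\begin{lemma}\label{lem:diagonal}
Let $Y=D^{(j)}$ and $m=n-j$. There is a morphism $e:W\to Y$, with $W$ smooth projective of pure dimension $m-1$ or empty, such that the diagonal decomposes in $\CH_m(Y\times Y)_\Q$ as
$$(1\times\gamma_j)^*Z_1+(1\times\iota_j)_*Z_2+(e\times1)_*Z_3,$$
where $Z_1\in\CH_{m+1}(Y\times D^{(j-1)})_\Q$, $Z_2\in\CH_m(Y\times\Lambda^{(j)})_\Q$ and $Z_3\in\CH_m(W\times Y)_\Q$. Consequently, every $\xi$ in $H^*(Y,\C)$ or in $A^*(Y,M)$ satisfies
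\begin{equation}\label{eq:diagonal}
\xi=Z_1^*\gamma_{j*}\xi+Z_2^*\iota_j^*\xi+e_*Z_3^*\xi.
\end{equation}
\end{lemma}

\begin{proof}
We induct on $j$. We first construct a family $\Gamma$ on $Y$ whose members lie in $\gamma_j^*\CH_1(D^{(j-1)})_\Q$, such that $\Gamma^*$ is injective on $H^{q,0}(Y)$ for $q>r-j$. For $j=0$ these spaces vanish and we take the empty family.

For $j>0$, let $e':W'\to D^{(j-1)}$ and $Z'_3$ come from the decomposition for $j-1$. Then $\dim Z'_3=\dim W'+1$, so $Z'_3$ is a family of $1$-cycles on $D^{(j-1)}$ over $W'$. Put $\Gamma=(1\times\gamma_j)^*Z'_3$. Over a dense open subset of $W'$, any cycle in this class is a family of zero cycles with members of the required kind.

Let $\omega\in H^{q,0}(Y)$ be nonzero with $q>r-j$. By Lemma \ref{lem:hodge}, $\xi=\gamma_{j*}\omega$ is nonzero. We have $(\gamma_{j-1})_*\xi=0$. We also have $\iota_{j-1}^*\xi=0$, because $\xi$ has type $(q+1,1)$ and $q+1>r-j+1$. Formula \eqref{eq:diagonal} for $j-1$ now reads
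$$\xi=e'_*(Z'_3)^*\gamma_{j*}\omega=e'_*\Gamma^*\omega.$$
So $\Gamma^*\omega\neq0$, as required.

By the Lefschetz hyperplane theorem, $\iota_j^*$ is injective on $H^{q,0}(Y)$ for $q\leq r-j$. We apply $\B(Y)$, which holds by Lemma \ref{lem:noforms}(3), to the disjoint union of $\Gamma$ and $\iota_j$. This gives
$$\CH_0(Y)_\Q=\gamma_j^*\CH_1(D^{(j-1)})_\Q+\iota_{j*}\CH_0(\Lambda^{(j)})_\Q.$$
As in Lemma \ref{lem:span}, the same equality holds over every function field. Apply it to the generic point of each component of $Y$, and take closures to obtain $Z_1$ and $Z_2$. By the localization sequence, the rest of the diagonal is supported on $E\times Y$ for a divisor $E\subset Y$. We take for $W$ a resolution of $E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:strata}]
By Lemma \ref{lem:span}, it suffices to show that a class $\alpha\in A^0(U,M)$ that vanishes on $U\cap\Lambda$ is zero, for any cycle module $M$.

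For $I=\{i_1<\dots<i_j\}$ let $\alpha_I=\partial_{i_j}\cdots\partial_{i_1}\alpha$ be the iterated residue on $D_I$. By (M3), $\alpha_I$ is unramified away from the other components of $D$, and the residues anticommute. The restriction of a class $\xi$ to a smooth hypersurface with local equation $h$ is the residue of $\{h\}\xi$ there. So anticommutation also shows that residues commute, up to sign, with restriction to transversal hypersurfaces. Hence $\alpha_I$ vanishes at the generic points of $D_I\cap\Lambda$.

Suppose that $\alpha\neq0$, and let $j\geq0$ be maximal such that $\beta=(\alpha_I)_{|I|=j}$ is nonzero. Then $\beta\in A^0(D^{(j)},M)$ and $\iota_j^*\beta=0$. Moreover $\gamma_{j*}\beta$ is the coboundary of $(\alpha_J)_{|J|=j-1}$, so it vanishes in $A^1(D^{(j-1)},M)$. Finally $Z_3^*\beta\in A^{-1}(W,M)=0$. By \eqref{eq:diagonal} we get $\beta=0$, a contradiction.

The last assertion follows from the case $r=1$ and Lemma \ref{lem:curve}(2).
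\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strata}]
By Proposition \ref{prop:strata}, it is enough to prove $\B(S)$ for a smooth projective variety $S$ with $T(S)=0$. Let $\Gamma$ be injective on forms. We may assume that it has integral coefficients. Injectivity on $0$-forms says that some member has nonzero degree. Choose a point $v_i$ in each component $V_i$ of the base, and map $V_i$ to $\Alb(S)$ by $v\mapsto\Gamma(v)-\Gamma(v_i)$. The images generate an abelian subvariety, and injectivity on $1$-forms says that it is $\Alb(S)$. Since $T(S)=0$, the members span $\CH_0(S)_\Q$.
\end{proof}

\subsection{Threefold pairs}

\begin{proof}[Proof of Theorem \ref{thm:threefold}]
If $T(U)=0$, then $T(X)=0$ by Lemma \ref{lem:curve}(1). Conversely, assume $T(X)=0$. For each component $D_i$ there is an exact sequence
$$H^0(X,K_X+D_i)\to H^0(D_i,K_{D_i})\to H^1(X,K_X).$$
The first term lies in $\Ol^3(U)=0$. The last term has dimension $h^{2,0}(X)\leq\dim\Ol^2(U)=0$. So $p_g(D_i)=0$, and $T(D_i)=0$ by Theorem \ref{thm:surfaces}. The remaining strata are curves and points. Theorem \ref{thm:strata} gives $T(U)=0$.

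It remains to show that $T(X)=0$ when $\kappa(X)=-\infty$ and $h^{2,0}(X)=0$. By \cite{Miyaoka,Mori}, $X$ is uniruled. So its maximal rationally connected fibration has a smooth projective base $S$ of dimension at most two. This fibration induces an isomorphism on $\CH_0\otimes\Q$; see for instance \cite[Theorem 2.5]{DS}. Since $h^{2,0}(S)=0$, we have $T(S)=0$. Thus $T(X)$ is torsion, and hence zero. Finally, $\kappa(X)\leq\kappa(U)$.
\end{proof}

\subsection{Rational varieties}
Consider the following special case of the log Bloch conjecture.

\begin{itemize}
\item[$\R_m$:] Every smooth rational variety $U$ of dimension $m$ with $\Ol^q(U)=0$ for all $q>0$ satisfies $h_0(U)=\Z$.
\end{itemize}

Multiplying by $\A^1$ changes neither $h_0$ nor the log forms. So $\R_m$ follows from $\R_{m+1}$, and even from its case $\kappa=-\infty$.

\begin{lemma}\label{lem:rational}
Assume $\R_m$, with $m\geq1$. If $\alpha$ is a top class over $\C(\A^m)$ and $P(\alpha)=0$, then $\alpha=0$.
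\end{lemma}

\begin{proof}
Among the smooth models $U$ of $\C(\A^m)$ on which $\alpha$ is unramified, choose one for which $\sum_q\dim\Ol^q(U)$ is minimal. Let $(X,D)$ be a log smooth projective compactification. Suppose that $\omega\in\Ol^q(U)$ is nonzero with $q>0$. We claim that there is a valuation $v$ with $\partial_v\alpha=0$ and $\partial_v\omega\neq0$.

For $q=m$ this is the hypothesis. Let $q<m$. Since $X$ is rational, $\omega$ has a nonzero residue $\theta$ along some component $D_1$ of $D$. As $\theta$ has degree $q-1<\dim D_1$, there is a prime divisor $S\subset D_1$, not contained in any other component of $D$, with $\theta|_S\neq0$. Let $v$ be given by blowing up the generic point of $S$. Then $\partial_v\omega$ is the pullback of $\theta|_S$, while $\partial_v\alpha=0$ by Lemma \ref{lem:center}. This proves the claim.

Take a smooth projective model $X'\to X$ on which $v$ is a divisor. Let $U'$ be the complement of the components of the preimage of $D$ other than $v$. Then $\alpha$ is unramified on $U'$. Every prime divisor of $U$ appears on $U'$, so the log forms on $U'$ form a subspace of those on $U$. This subspace omits $\omega$, contrary to minimality.

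So $\R_m$ applies to $U$. By Lemma \ref{lem:span}, restriction to a point embeds $A^0(U,M_m)$ into $M_m(\C)=0$, where $M$ is the thin module containing $\alpha$.
\end{proof}

\begin{lemma}\label{lem:norm}
Assume $\R_{m+1}$. Let $K$ be a finite extension of $K_0=\C(\A^m)$, with norm $N$, and let $\alpha$ be a top class over $K$. Suppose that $\omega=0$ is the only element of $P(\alpha)$ with $N\omega\in P(N\alpha)$. Then $\alpha=0$.
\end{lemma}

\begin{proof}
Write $K=K_0(x)$, and let $p\in\A^1_{K_0}$ be the closed point defined by $x$. Put
$$\widetilde\alpha=N_{K(t)/K_0(t)}(\{t-x\}\alpha).$$
By (M1) and (M2), this top class has residue $\alpha$ at $p$, residue $-N\alpha$ at $\infty$, and no other residue on $\PP^1_{K_0}$.

Let $\widetilde\omega\in P(\widetilde\alpha)$ and put $\omega=\partial_p\widetilde\omega$. The form $\widetilde\omega$ is unramified on $\PP^1_{K_0}-\{p,\infty\}$, so $\partial_\infty\widetilde\omega=-N\omega$ by (M4). Lemma \ref{lem:residue} gives $\omega\in P(\alpha)$ and $N\omega\in P(N\alpha)$. Hence $\omega=0$. Then $\widetilde\omega$ is unramified on $\A^1_{K_0}$, so it is zero. By Lemma \ref{lem:rational} we have $\widetilde\alpha=0$, and therefore $\alpha=0$.
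\end{proof}

\begin{proposition}\label{prop:top}
Assume $\R_{n+1}$. If $U$ is a smooth variety of dimension $n$ with $\Ol^n(U)=0$, then $h_0(U)_\Q$ is spanned by the points of a proper closed subset. In particular, $\R_3$ implies Bloch's conjecture for surfaces.
\end{proposition}

\begin{proof}
Every top class $\beta$ that is unramified on $U$ has $P(\beta)\subset\Ol^n(U)=0$, so it vanishes by Lemma \ref{lem:norm}. By Lemma \ref{lem:thin}, $\uh(U)$ is generated by finitely many sections over varieties of dimension less than $n$. After shrinking these varieties, the sections are given by families. Their members span $h_0(U)_\Q$ and are supported on a closed subset of dimension less than $n$. For $n=2$, apply Lemma \ref{lem:curve}(2).
\end{proof}

When $U$ has log forms of top degree, we choose the subfield $K_0$ so that the condition $N\omega\in P(N\alpha)$ excludes them. The next lemma provides the subfield.

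\begin{lemma}\label{lem:glue}
Let $\alpha$ be a top class over $K$, with $\trdeg K=m$. Let $v_i$ be finitely many distinct valuations of $K$, indexed by a disjoint union of nonempty sets $I_1,\dots,I_s$, where $s\geq1$. For each $l$, let $K_l$ be a function field with finite embeddings $b_i:K_l\to k(v_i)$ for $i\in I_l$. Then there are a finite embedding $\C(\A^m)\subset K$ and valuations $w_l$ of $\C(\A^m)$ with $k(w_l)=K_l$ such that:
\begin{enumerate}
\item for $i\in I_l$, the valuation $v_i$ lies over $w_l$, with residue extension $b_i$;
\item $\alpha$ is unramified at every other valuation over $w_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose distinct hypersurfaces $H_l\subset\PP^m$ with $\C(H_l)=K_l$. After suitable blowups we find a log smooth projective model $(Y,\Delta)$ of $K$ with the following properties: $\alpha$ is unramified outside $\Delta$; the $v_i$ are pairwise disjoint components $E_i$ of $\Delta$; and the $b_i$ define morphisms $E_i\to H_l$. Together these give a morphism $b:E=\bigcup_iE_i\to\PP^m$.

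Let $\Sigma$ be the finite set of generic points of strata. Choose a chart $\A^m\subset\PP^m$ containing $b(\Sigma\cap E)$. Then choose an affine open set $Y_0\supset\Sigma$ on which $E$ has an equation $h$, and such that $b(E\cap Y_0)\subset\A^m$. Extend $b$ to a morphism $f:Y_0\to\A^m$ and put
$$\pi=f+hc:Y_0\to\A^m,$$
with $c\in\C^m$ general. Then $\pi=b$ on $E\cap Y_0$. At a point where $h\neq0$, the value of $\pi$ ranges over all of $\A^m$ as $c$ varies. So neither $Y_0$ nor any component of $\Delta-E$ is mapped into any $H_l$. The closure of $\pi(Y_0)$ in $\PP^m$ is irreducible and strictly contains $H_1$, so $\pi$ is dominant. Let $w_l$ be the valuation of $H_l$. Then (1) holds.

Let $v$ lie over $w_l$, with $\partial_v\alpha\neq0$. By Lemma \ref{lem:center}, its center on $Y$ is a stratum. The map $\pi$ is defined at the generic point of this stratum and sends it to the generic point of $H_l$. So the stratum is a component of $\Delta$, and it must be some $E_i$ with $i\in I_l$.
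\end{proof}

\begin{proposition}\label{prop:converse}
$\R_{n+3}$ implies $\B(U)$ for every smooth variety $U$ of dimension at most $n$.
\end{proposition}

\begin{proof}
The case of a point is clear. By induction we may assume that $\dim U=n$ and that $\B$ holds in smaller dimensions. Suppose that $\B(U)$ fails. By Lemma \ref{lem:noforms}, $\uh(U)$ has a nonzero quotient $F$ with no forms, and $F$ is not generated by finitely many sections over varieties of dimension less than $n$. By Lemma \ref{lem:thin}, we may replace $F$ by a nonzero quotient $A^0(-,M_n)$ with $M$ thin. Its generator $\beta$ is a nonzero top class over $\C(U)$, unramified on $U$. We will show that $\beta=0$.

\medskip
\noindent\textbf{Step 1: relations between norms.}
By Lemma \ref{lem:noforms}(1), some family $\Gamma$ kills $\beta$ and is injective on $\Ol^n(U)$. A nonzero $n$-form on the base stays nonzero on some smooth locally closed subvariety of dimension $n$. Taking finitely many such subvarieties, we may assume that the base $V$ has pure dimension $n$. A component of $\Gamma$ that does not dominate $U$ kills both $\beta$ and $\Ol^n(U)$, by thinness, and we discard it.

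The function fields $\C(C)$ of the remaining components embed over $\C(U)$ into one finite Galois extension $L$. Suppose that $C$ lies over the component $V_l$ of $V$, and let $b:\C(V_l)\to L$ be the resulting embedding, with norm $N_b$. Then $C$ acts by $\xi\mapsto[L:\C(C)]^{-1}N_b(\xi_L)$. Clear denominators and repeat terms as necessary. The equation $\Gamma^*\beta=0$ becomes a finite list of equations $\phi_l(\beta_L)=0$, where
$$\phi_l=\sum_{i\in I_l}\epsilon_iN_{b_i},\qquad \epsilon_i=\pm1,\qquad b_i:L_l\to L\text{ finite}.$$
We add to the list the operators $N_g-N_{\mathrm{id}}$ for all $g\in\mathrm{Gal}(L/\C(U))$, which also kill $\beta_L$. We take the $I_l$ to be disjoint nonempty sets of positive integers. Then
\begin{equation}\label{eq:rigid}
\omega\in P(\beta_L)\ \text{ and }\ \phi_l(\omega)=0\text{ for all }l\quad\Longrightarrow\quad\omega=0.
\end{equation}
Indeed, such a form is Galois invariant, so it descends to $\C(U)$. By (M2), it is unramified on $U$ because $\beta$ is. So it lies in $\Ol^n(U)$ and is killed by $\Gamma^*$.

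\medskip
\noindent\textbf{Step 2: relations between residues.}
Put $K=L(t_1,t_2)$ and $\alpha=\{t_1,t_2\}\beta_L$. Applying \eqref{eq:Gm} and Lemma \ref{lem:residue} twice gives
$$P(\alpha)\subset\{t_1,t_2\}P(\beta_L).$$
For each index $i$, define $u_i$ by $t_2=t_1^iu_i^{\epsilon_i}$, and let $v_i$ be the $t_1$-adic valuation of $K=L(u_i)(t_1)$. These valuations are distinct, since $v_i(t_2)=i$. With rational coefficients $\{t_1,t_2\}=\epsilon_i\{t_1,u_i\}$. Hence, for any class $\xi$ over $L$,
$$\partial_{v_i}(\{t_1,t_2\}\xi)=\epsilon_i\{u_i\}\xi.$$
Put $K_l=L_l(u)$, and extend $b_i$ to $K_l\to k(v_i)=L(u_i)$ by $u\mapsto u_i$. Then
\begin{equation}\label{eq:sum}
\sum_{i\in I_l}N_{b_i}\partial_{v_i}(\{t_1,t_2\}\xi)=\{u\}\,\phi_l(\xi).
\end{equation}

\medskip
\noindent\textbf{Step 3: projection to a rational variety.}
Apply Lemma \ref{lem:glue} to these data. Let $N$ be the norm from $K$ to the resulting subfield $\C(\A^{n+2})$. By (M1) and \eqref{eq:sum},
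$$\partial_{w_l}N\alpha=\{u\}\,\phi_l(\beta_L)=0.$$
Let $\omega'\in P(\alpha)$ satisfy $N\omega'\in P(N\alpha)$, and write $\omega'=\{t_1,t_2\}\omega$ with $\omega\in P(\beta_L)$. Like $\alpha$, the form $\omega'$ is unramified at the valuations over $w_l$ other than the $v_i$ with $i\in I_l$. So the same computation gives
$$0=\partial_{w_l}N\omega'=\{u\}\,\phi_l(\omega).$$
Taking the residue at $u=0$, we get $\phi_l(\omega)=0$ for all $l$. By \eqref{eq:rigid}, $\omega'=0$. Lemma \ref{lem:norm}, with $m=n+2$, now shows that $\alpha=0$. Taking two residues gives $\beta_L=0$, and taking the norm gives $\beta=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Proposition \ref{prop:strata} gives $(1)\Rightarrow(2)$. A variety without log $1$-forms has trivial Albanese variety, so $(2)\Rightarrow(3)$. Statement (3) implies $\R_m$ for all $m$, and so it implies (4) by Proposition \ref{prop:converse}. Finally, (1) is a special case of (4).
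\end{proof}

\begin{thebibliography}{MVW06}

\bibitem[ABV09]{ABV} J. Ayoub and L. Barbieri-Viale, \emph{$1$-motivic sheaves and the Albanese functor}, J. Pure Appl. Algebra \textbf{213} (2009), 809--839.

\bibitem[Bei02]{Beilinson} A. Beilinson, \emph{Remarks on $n$-motives and correspondences at the generic point}, Motives, polylogarithms and Hodge theory, Part I, Int. Press, 2002, 35--46.

\bibitem[Blo80]{Bloch} S. Bloch, \emph{Lectures on algebraic cycles}, Duke Univ. Math. Series IV, 1980.

\bibitem[BKL76]{BKL} S. Bloch, A. Kas and D. Lieberman, \emph{Zero cycles on surfaces with $p_g=0$}, Compositio Math. \textbf{33} (1976), 135--145.

\bibitem[BS83]{BS} S. Bloch and V. Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. \textbf{105} (1983), 1235--1253.

\bibitem[BS22]{BoS} M. Bondarko and V. Sosnilo, \emph{On Chow-weight homology of geometric motives}, Trans. Amer. Math. Soc. \textbf{375} (2022), 173--244.

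\bibitem[D\'eg06]{Deg06} F. D\'eglise, \emph{Transferts sur les groupes de Chow \`a coefficients}, Math. Z. \textbf{252} (2006), 315--343.

\bibitem[D\'eg08]{Deg08} F. D\'eglise, \emph{Motifs g\'en\'eriques}, Rend. Semin. Mat. Univ. Padova \textbf{119} (2008), 173--244.

\bibitem[D\'eg11]{Deg11} F. D\'eglise, \emph{Modules homotopiques}, Doc. Math. \textbf{16} (2011), 411--455.

\bibitem[Del71]{Deligne} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[DS21]{DS} K. DeVleming and D. Stapleton, \emph{Maximal Chow constant and cohomologically constant fibrations}, Commun. Contemp. Math. \textbf{23} (2021).

\bibitem[Kah11]{Kahn} B. Kahn, \emph{Relatively unramified elements in cycle modules}, J. K-Theory \textbf{7} (2011), 409--427.

\bibitem[KM98]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

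\bibitem[MVW06]{MVW} C. Mazza, V. Voevodsky and C. Weibel, \emph{Lecture notes on motivic cohomology}, Clay Math. Monographs 2, Amer. Math. Soc., 2006.

\bibitem[Miy88]{Miyaoka} Y. Miyaoka, \emph{On the Kodaira dimension of minimal threefolds}, Math. Ann. \textbf{281} (1988), 325--332.

\bibitem[Mor88]{Mori} S. Mori, \emph{Flip theorem and the existence of minimal models for $3$-folds}, J. Amer. Math. Soc. \textbf{1} (1988), 117--253.

\bibitem[Mum68]{Mumford} D. Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. \textbf{9} (1968), 195--204.

\bibitem[Ope26]{OAI} OpenAI, \emph{Bloch's conjecture for surfaces with $p_g=0$}, preprint, 24 September 2026, \url{https://github.com/openai/math}.

\bibitem[Roi72]{Roitman} A. A. Roitman, \emph{Rational equivalence of zero-cycles}, Math. USSR Sb. \textbf{18} (1972), 571--588.

\bibitem[Ros96]{Rost} M. Rost, \emph{Chow groups with coefficients}, Doc. Math. \textbf{1} (1996), 319--393.

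\bibitem[Ser88]{Serre} J.-P. Serre, \emph{Algebraic groups and class fields}, Grad. Texts in Math. 117, Springer, 1988.

\bibitem[SS03]{SS} M. Spie{\ss} and T. Szamuely, \emph{On the Albanese map for smooth quasi-projective varieties}, Math. Ann. \textbf{325} (2003), 1--17.

\bibitem[Voi03]{Voisin} C. Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge Univ. Press, 2003.

\bibitem[YZ18]{YZ} Q. Yin and Y. Zhu, \emph{$\A^1$-equivalence of zero cycles on surfaces, II}, Ann. K-Theory \textbf{3} (2018), 379--393.

\bibitem[Zhu15]{Zhu} Y. Zhu, \emph{$\A^1$-equivalence of zero cycles on surfaces}, arXiv:1510.01712.

\end{thebibliography}

\end{document}
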